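\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\m{\mathbb}
\def\mc{\mathcal}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\\}

\begin{document}
\title{Surfaces with $K^2=7$ and $p_g=q=2$\\ without irrational pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal complex surfaces of general type with $K^2=7$, $p_g=q=2$
and no irrational pencil. All of them are free $\m Z_3$-quotients of symmetric
squares of curves of genus $4$.

\noindent 2020 MSC: 14J29.
\end{abstract}

\section{Introduction}

Minimal surfaces of general type with $p_g=q=2$ have $4\leq K^2\leq 9$. They are
classified for $K^2=4$ by Ciliberto, Mendes Lopes and Pardini \cite{CMP}, and for
$K^2=5,6$ by Du, Jiang and Zhang \cite{DJZ}. For $K^2=7$ two constructions are known:
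\begin{itemize}
\item Rito \cite{Ri} found the first examples, as double covers of abelian surfaces
branched on a curve with a $(3,3)$-point (see also \cite{PePi}). They have elliptic pencils.
\item Cancian and Frapporti \cite{CF} found the surfaces ${\rm Sym}^2(C')/\m Z_3$, where
$C'\to C$ is an \'etale cyclic triple cover of a curve of genus $2$. Pignatelli and Polizzi
\cite{PiPo} showed that their Albanese map has degree $3$ onto the Jacobian $J(C)$.
So they have no irrational pencil when $J(C)$ is simple.
\end{itemize}
We prove that there are no other examples without irrational pencils.

\begin{theorem}\label{main}
A minimal surface of general type with $K^2=7$ and $p_g=q=2$ has no irrational pencil if and
only if it is isomorphic to ${\rm Sym}^2(C')/\m Z_3$, where $C'\to C$ is an \'etale cyclic
triple cover of a curve of genus $2$ with simple Jacobian.
\end{theorem}

A pencil of genus $2$ would force $K^2\geq 8$. Hence every other surface with these invariants
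is fibred over an elliptic curve. This applies, for instance, if the Albanese map is finite or
has degree different from $3$. We do not classify these fibred surfaces.

The proof depends on the number $\kappa$ of independent holomorphic $1$-forms with values in
nontrivial elements of ${\rm Pic}^0(S)$. If $\kappa\leq1$, we study the fibres of the sum map
$S\times S\to{\rm Alb}(S)$. Their cohomology contains a root system, whose small discriminant leads
to a contradiction. If $\kappa\geq2$, we study the normal bundle defined by the forms.

We start from the Fourier--Mukai description of the Albanese map due to Chen and Hacon \cite{CH},
as developed in \cite{DJZ}. Weyl group monodromy in a convolution square appears in Kr\"amer's
work on theta divisors \cite{Kr}. The use of Bogomolov instability for surfaces with $K^2<8\chi$
follows an idea of Reider \cite{Re}.

\bigskip
\noindent{\bf Notation}

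The ground field is $\m C$. We write $\equiv$ for linear and $\sim$ for numerical equivalence.
Throughout, $S$ is a minimal surface with $K^2=7$, $p_g=q=2$ and no irrational pencil, and $X$ is
its canonical model. Thus $c_2(S)=5$, the Albanese map $\alpha:S\to A$ is surjective, say of degree
$d$, and $A$ is simple. \emph{Contracted} means contracted by $\alpha$. We put
$U=H^0(\Omega^1_S)=\langle\omega_1,\omega_2\rangle$, $\rho=\omega_1\wedge\omega_2$,
$R={\rm div}(\rho)$ and $B=\alpha_*R$. The group $\widehat A={\rm Pic}^0(S)$ is written additively.

\section{Twisted forms}

The index theorem and adjunction give the following facts.
\begin{itemize}
\item[(A)] On a surface isogenous to $A$, no nonzero numerical class has square $0$. Two nonzero
effective divisors have intersection number at least $2$, with equality only if both represent the
same principal polarization.
\item[(B)] A non-contracted irreducible curve $G\subset S$ has geometric genus at least $2$.
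So $KG\geq2$, with equality only if $G$ is smooth of genus $2$ and $G^2=0$.
Every nonzero nef effective divisor has a non-contracted component.
\item[(C)] If $K\sim C+C'$ with $C\not\sim0$ and $0\leq KC<7$, then $CC'$ is even and positive.
\end{itemize}

\begin{lemma}\label{zeros}
A general $\omega\in U$ has only isolated zeros, five with multiplicities. A non-contracted
component of $R$, of multiplicity $\mu$ and degree $n$ over its image, carries at least $2\mu n$
zeros which move with $\omega$. So at most three zeros lie on contracted curves.
A smooth contracted curve $\Gamma$ meets the zero scheme in length $-\Gamma^2$.
\end{lemma}
\begin{proof}
At a general point of a non-contracted component, $\alpha(s,t)=(t^{\mu+1}+g(s),s)$. So $\omega$ has
a zero of multiplicity $\mu$ where it is conormal to the image curve. The Gauss map of this curve
has degree at least $2$, which gives the moving zeros.

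Suppose that the divisorial part $Y$ of the zeros is nonzero. It is contracted, so it has a component
$\Gamma$ with $Y\Gamma<0$. As a section of $\Omega^1_S(-Y)|_\Gamma$, the form $\omega$ comes from
$\mc O_\Gamma(-Y-\Gamma)$, which has degree at least $2$. Hence $5\geq Y(K-Y)+2+2\geq6$, which is absurd.
Finally, on a smooth contracted curve $\omega$ is a nonzero section of the conormal bundle.
\end{proof}

A \emph{twisted form} is a nonzero $a\in H^0(\Omega^1_S\otimes\eta)$ with $0\ne\eta\in\widehat A$.
Let $Z$ be the set of twists $\eta$ which occur, and $\kappa=\sum_{\eta\in Z}h^0(\Omega^1_S\otimes\eta)$.
Since $S$ has no irrational pencil, $Z$ is a finite set of torsion points \cite{Be,Si}.
For the same reason, the Castelnuovo--de Franchis theorem on the cyclic cover defined by $\eta$ gives
\begin{equation}\label{wedge}
\omega\wedge a\neq0\quad\text{for }0\ne\omega\in U.
\end{equation}
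For $\eta\ne0$ we have $h^0(K+\eta)=1+h^0(\Omega^1_S\otimes\eta)$. The first Betti number of a
torsion character is Galois invariant, so the order $m$ of $\eta\in Z$ satisfies $\varphi(m)\leq2\kappa$.

We recall some facts from \cite{CH} and \cite[\S\S3--5]{DJZ}. Write $\alpha_*\omega_S=\mc O_A\oplus M$.
Up to sign and shift, the Fourier--Mukai transform of the derived dual of $M$ is
$L\otimes\mc I_{\mc Z}$, where $L$ is ample on $\widehat A$ and $\mc Z$ is a finite scheme with
support $Z$. Put $\delta=h^0(L)$. Transforming back gives
\begin{equation}\label{FM}
0\longrightarrow H\longrightarrow\mc E\longrightarrow M\longrightarrow0,
\qquad \delta=d-1+{\rm length}\,\mc Z,\qquad B^2=8\delta .
\end{equation}
Here $H$ is homogeneous and $\mc E$ is a simple bundle of rank $\delta$. For all $\xi\in\widehat A$,
$\mc E\otimes\xi$ has $h^0=1$ and no higher cohomology. The following are equivalent:
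$M$ is locally free; $R^1\alpha_*\mc O_S=0$; $\mc Z$ imposes independent conditions on every translate of $L$.

Suppose that $h^0(\Omega^1_S\otimes\eta)=1$ for all $\eta\in Z$. Near $\eta$, the transform is the
cokernel of a map $\mc O\to\mc O^2$ whose linear part is injective by (\ref{wedge}). So $\mc Z=Z$ is
reduced, $H=\bigoplus_{\eta\in Z}\eta^{-1}$ and $\delta=d-1+\kappa$. The sections of $\mc E\otimes\xi$
give sections $\sigma_\xi\in H^0(K+\xi)$. Their divisors extend to a family of \emph{paracanonical curves}
over the blow-up of $\widehat A$ at $Z$. The exceptional curve over $\eta$ is the pencil
$|K+\eta|=\m P(U\wedge a)$.

Let $P$ be the local system of trace-free functions on the fibres of $\alpha$. Then $M$ is the sheaf of
locally square integrable holomorphic $2$-forms with values in $P$. As $M$ is indecomposable, $P$ is
irreducible. Thus \emph{the monodromy group of $\alpha$ is $2$-transitive}.

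If $d=3$, the map ${\rm Sym}^2M\to\alpha_*\omega_S^2$ is an isomorphism off a finite set \cite{CE}, and
\begin{equation}\label{sym}
\chi({\rm Sym}^2M^{\vee\vee})=4\chi(M^{\vee\vee})+\delta .
\end{equation}

\begin{lemma}
We have $d\geq3$.
\end{lemma}
\begin{proof}
Suppose that $d=2$. Let $2k_i$ or $2k_i+1$ be the multiplicities in the canonical resolution, and let $t$
be the number of contractions from it to $S$. By \cite[V.22]{BHPV},
$$1=\delta-\tfrac12\textstyle\sum k_i(k_i-1),\qquad 7=4\delta-2\sum(k_i-1)^2+t .$$
So $3=2\sum(k_i-1)+t$, while $t=0$ if all $k_i=1$. Hence exactly one $k_i$ equals $2$, $t=1$ and $\delta=2$.
Thus $B$ has a $(3,3)$-point and otherwise only simple singularities, and $\kappa=1$ by (\ref{FM}).

On the cyclic cover, the twisted form $a$ is pulled back from an elliptic curve, so we can scale it to make
the class $i\,a\wedge\bar a$ rational. The form $a$ is anti-invariant under the covering involution.
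So this class descends to the blown-up $A$. There it has square $0$, and it is orthogonal to the branch curve
and to all exceptional curves with rational preimage. Therefore it equals $h-j(e_1+e_2)$, where $h$ comes
from $A$ and $e_1,e_2$ are the total exceptional divisors of the $(3,3)$-point. Moreover $h^2=2j^2$ and $Bh=6j$,
and $j\ne0$ by (A). Then $(B-2h/j)^2=0$ and $B(B-2h/j)=4$, contradicting (A).
\end{proof}

\section{Symmetric covers}

\begin{proposition}\label{symm}
Assume that $\alpha$ contracts only $(-2)$-curves, that $Z=-Z$, and that $h^0(\Omega^1_S\otimes\eta)=1$ for
all $\eta\in Z$. Then there are twisted forms $a,a'$ with opposite twists such that
$\int_S a\wedge a'\wedge\bar\rho\neq0$. In particular, $Z$ contains a point of order at least $3$.
\end{proposition}
\begin{proof}
Suppose not. By Serre duality, $\rho\wedge\bar a=0$ in cohomology for every twisted form $a$.
The non-contracted components of $R$ are reduced: otherwise Lemma \ref{zeros} gives $R=2G$, whereas $K^2=7$.
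By the same lemma, the local monodromy around a component of $B$ is a product of at most two transpositions.

The trace form is a symmetric tensor $q\in H^0(M\otimes M)$. The obstruction to lifting it to
$H^0(\mc E\otimes M)$ lies in $H^1(H\otimes M)$, and its components are the classes $\rho\wedge\bar a$.
Also $H^1(\mc E\otimes H)=0$. So $q$ lifts to a symmetric tensor in $H^0(\mc E\otimes\mc E)$.

Choose the origin of $A$ so that $L$ is symmetric. Then $-1$ lifts to an involution $\phi$ of $\mc E$.
By \cite[Theorem 2.5]{PP}, $H^0(\mc E\otimes\mc E)$ is spanned by products $s\otimes s'$ with
$s\in H^0(\mc E\otimes\xi)$ and $s'\in H^0(\mc E\otimes\xi^{-1})$. These two spaces are lines exchanged by $\phi$,
so $\phi(s\otimes s')=s'\otimes s$. Hence $\phi$ fixes every symmetric tensor. It preserves $H$ because $Z=-Z$.
Thus $\phi$ acts on $M$ and preserves $q$, so it preserves $B$ and the subsheaf $M^\vee\subset M$.

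Near a smooth point $\{w=0\}$ of the branch curve, $M$ has a basis of sections $e_+$, $w^{-1/2}e_-$, where
the $e_\pm$ are flat with monodromy $\pm1$. The sections $e_+$, $w^{1/2}e_-$ are a basis of $M^\vee$.
It follows that $\phi$ is bounded there for the flat metrics. So $|\phi|^2$ extends to a plurisubharmonic
function on $A$. This function is constant, hence $\phi$ is flat and $(-1)^*P\cong P$.
Therefore the covers $\alpha$ and $-\alpha$ give two $2$-transitive actions of one group with the same character.

If the actions are equivalent, $-1$ lifts to an automorphism $\iota$ of $S$. It is an involution, since
$\alpha$ has no deck transformations for $d\geq3$. Its fixed divisor $\Gamma$ consists of $(-2)$-curves, so
$(K-\Gamma)^2$ is odd. This is impossible, since $K-\Gamma$ is the pullback of a Cartier divisor on $S/\iota$.

Otherwise they are the actions on the points and on the blocks of a nontrivial symmetric design.
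A nontrivial automorphism of such a design fixes at most half of the points \cite{Fe}, so $d-4\leq d/2$.
Up to complement, the design is then the Fano plane. Its group has no transposition, so $\alpha$ is finite by
Lemma \ref{zeros}. The function $x\mapsto\#\alpha^{-1}(x)$ is invariant under $-1$, hence
$$5=c_2(S)\equiv\sum_{x\in A[2]}\#\alpha^{-1}(x)\pmod 2 .$$
At $x\in A[2]$, the local monodromy group has the same orbit lengths on points and on lines. The subgroups of
${\rm PSL}_3(2)$ with an even number of orbits are those of type $\m Z_2^2$, $\mathfrak A_4$ and $\mathfrak S_4$.
They do not have this property: the lengths are $1,1,1,4$ against $1,2,2,2$, or $3,4$ against $1,6$.
So all $16$ terms of the sum are odd, a contradiction.
\end{proof}

\section{The case $\kappa\leq1$}\label{k1}

We show that this case does not occur. If $\kappa=1$, then $\delta=d\geq3$ and $L$ is base point free
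\cite[Chapter 10]{BL}. So for $\kappa\leq1$ the sheaf $M$ is locally free, and contracted curves are smooth
and rational. If $d=3$, then (\ref{sym}) gives $8=\chi(2K)=4+\delta\leq7$. Hence $d\geq4$.

\step{1}
Let $W$ be the fibre over a general point $t$ of
$$s:S\times S\to A,\qquad s(x,y)=\alpha(x)+\alpha(y).$$
Under $(x,y)\mapsto\alpha(x)$, the direct image of $\omega_W$ is $\alpha_*\omega_S\otimes(t-\alpha)_*\omega_S$.
By (\ref{FM}), $W$ is connected, $q(W)=2$ and $\chi(\mc O_W)=2d+2\delta$. Also $c_2(W)=10d+B^2=10d+8\delta$.

The involution $\tau(x,y)=(y,x)$ has $16d$ fixed points on $W$ and acts as $-1$ on $H^1(W)$.
Let $H^-$ be the anti-invariant part of $H^2(W,\m Z)$ modulo torsion. The Lefschetz formulas give
$${\rm rank}\,H^-=d+4\kappa+4,\qquad h^{2,0}(H^-)=\kappa+1 .$$
The classes $w(x)-w(y)$, with $w\in H^2(S,\m Q)$ orthogonal to $\alpha^*H^2(A)$, form a nondegenerate subspace
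$T\subset H^-_{\m Q}$ of dimension $5$. It has trivial monodromy and $h^{2,0}=1$.
If $\kappa=1$, the remaining $2$-form is $\Omega=a(x)\wedge a(y)$, on which the monodromy acts through $\eta$.
It is nonzero because $\alpha_*(i\,a\wedge\bar a)$ is a positive class, by (\ref{wedge}).

\step{2}
We claim that only $(-2)$-curves are contracted. If not, Lemma \ref{zeros} gives a contracted $(-3)$-curve
$\Gamma$ and a transposition in the monodromy group, which is therefore $\mathfrak S_d$.
Let $y_1,\ldots,y_d$ be the points over $t-\alpha(\Gamma)$, and put
$$\Gamma_i=\Gamma\times y_i-y_i\times\Gamma\in H^-.$$
These classes are orthogonal, have square $-6$, and are permuted by the monodromy as $\mathfrak S_d$.

The lattice $H^-\otimes\m Z_3$ is unimodular. Let $Y$ be the span of the $\Gamma_i$ in it.
The saturation of $Y$ corresponds to an invariant isotropic subspace of $Y^*/Y=\m F_3^d$, which is zero or the
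diagonal since $d\geq4$. So its discriminant group has an absolutely irreducible composition factor of dimension
$d-1$, or $d-2$ if $3\mid d$. This factor has dimension at least $3$, and it also occurs in $Y^\perp\otimes\m F_3$.
But $Y^\perp$ has rank $4\kappa+4$, and in characteristic zero it contains $4+2\kappa$ characters, from $T$,
$\Omega$ and $\bar\Omega$. So its composition factors have dimension at most $2$. This proves the claim.

By Proposition \ref{symm}, we now have $\kappa=1$, and $\eta$ has order $m\in\{3,4,6\}$.

\step{3}
The forms $\Omega,\bar\Omega$ span a rational plane $\Pi$. The orthogonal complement $\Lambda$ of $T\oplus\Pi$ in
$H^-_{\m Q}$ has dimension $d+1$. It has type $(1,1)$ and is orthogonal to an invariant ample class, so it is
negative definite. The set
$$\Delta=\{r\in\Lambda\cap H^-:\ r^2=-4,\ r\cdot H^-\subset2\m Z\}$$
is a simply laced root system, preserved by the monodromy. We claim that it spans $\Lambda$.

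A point $(x,y)$ is critical for $s$ when some $0\neq\omega\in U$ vanishes at both $x$ and $y$. Up to scalars, only
finitely many $\omega$ vanish on a curve, and such curves are contracted. So all but finitely many fibres of $s$
have isolated singularities. Restrict $s$ to the preimage of a general disc transversal to the discriminant, and
perturb it $\tau$-invariantly to a Morse function near the singular points. At a fixed critical point, $\tau$ has
eigenvalues $1,-1,-1$. So the vanishing cycle is invariant and its reflection is trivial on $H^-$.
A pair of exchanged critical points has disjoint vanishing spheres $v,\tau v$, and acts on $H^-$ as the reflection in
$v-\tau v$. This class lies in $\Delta$, because $T$ and $\Pi$ extend over the singular fibre.
Thus the local monodromies lie in the Weyl group of $\Delta$.

It follows that $\Delta^\perp\cap\Lambda$ is a sum of torsion characters $\xi$ of $\pi_1(A)$. By the global invariant
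cycle theorem, its classes come from the groups $H^2(S\times S,\xi\boxtimes\xi)$. By K\"unneth, the anti-invariant
classes obtained in this way lie in $T\oplus\Pi$. This proves the claim.

\step{4}
We show that $\Delta$ is irreducible. We use the following results \cite{KW,We}. Semisimple perverse sheaves on $A$,
modulo those of Euler characteristic zero, form a Tannakian category under convolution. The dimension is the Euler
characteristic, the one-dimensional objects are the skyscraper sheaves, and the Tannaka groups have abelian groups
of components. As $A$ is simple, the discarded sheaves are sums of local systems of rank one on $A$.

Regard $P$ as a perverse sheaf. If $j$ curves are contracted, then $P$ has dimension $n=5-j$.
By Step 3, the constituents of $\Lambda$ are those of full support in $\bigwedge^2P$, together with $j$ translates of $P$.
So $j(d-1)\leq d+1$ and $j\leq1$.

The transform $L\otimes\mc I_\eta$ of $M$ shows that $P$ is invariant under no nonzero translation. It also shows that
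$(-1)^*P$ is not a translate of $P$, and neither is $P\otimes\xi$ for torsion $\xi\ne0$.
So the representation $P$ remains irreducible on the derived group of the identity component, and is not self-dual there.
For $n=4,5$ this forces that group to be ${\rm SL}_n$. Hence $\bigwedge^2P$ is irreducible.

The group $\pi_1(A)$ permutes the components of $\Delta$. The span of an orbit with more than one component is
invariant under twisting by some torsion $\xi\neq0$.

If $j=0$, then $\Lambda=\bigwedge^2P$ and there is one orbit. The representation $\bigwedge^2$ of ${\rm SL}_5$ is
faithful and not self-dual. So $\bigwedge^2(P\otimes\xi)\cong\bigwedge^2P$ implies that $P\otimes\xi$ and $P$ differ
by a one-dimensional object, that is, by a translation. Hence $\xi=0$ and $\Delta$ is irreducible.

If $j=1$, then $\Lambda$ is the sum of a translate $P'$ of $P$ and an irreducible summand of rank $2$.
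No other twist of $P'$ occurs, so $P'$ lies in the span of one invariant component. If this span were $P'$, then the
reflection in $\Gamma_1-\Gamma_2$, defined as in Step 2 from the $(-2)$-curve, would be the reflection in a root.
This is impossible, since $(\Gamma_1-\Gamma_2)^2=-8$ and $2$ is not a square. So $\Delta$ is irreducible.

\step{5}
Let $S'\to S$ and $A'\to A$ be the cyclic covers defined by $\eta$, and let $J$ be the Albanese threefold of $S'$.
Let $E$ be the elliptic curve $\ker(J\to A')$, and $A''\subset J$ the abelian surface on which the linear action of $\m Z_m$
is trivial. Put $E'=J/A''$ and $\nu=|E\cap A''|$. The points of $E\cap A''$ are fixed by an automorphism of $E$ of order $m$.
So $\nu=1$, or $(m,\nu)=(4,2)$ or $(3,3)$.

Since the monodromy of $\alpha$ is primitive, $S'$ is birational to its image $\bar S\subset J$. The class of $\bar S$ is
an integral alternating form on $H_1(J)$. It has degree $d$ on $E$, and by invariance $H_1(E)\perp H_1(A'')$.
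Hence $E\cap A''\subset E[d]$ and $\nu\mid d$.

By (\ref{wedge}), $S'\to E'$ has connected fibres. Let $F$ be a general fibre and $\bar F\subset A''$ its birational image,
up to translation. The fibre over a fixed point of $\m Z_m$ is the pullback of a divisor of square $0$ on $S$. Therefore
\begin{equation}\label{low}
2m\leq 2g(F)-2\leq\bar F^2 .
\end{equation}

Let $\zeta=e^{2\pi i/m}$, and let $-D\in\{-3,-4\}$ be the discriminant of $\m Z[\zeta]$. Normalize $a$ so that its periods on
$E$ are $\m Z[\zeta]$. Then $\int_{E'}i\,a\wedge\bar a=\sqrt D/\nu$. A fibre of $S'\times S'\to A'$ has degree $m$ over $W$
and degree $\nu\bar F^2$ over $E'\times E'$. So
$$V:=\int_W\Omega\wedge\bar\Omega=\frac{D\bar F^2}{m\nu}.$$

\step{6}
We prove that $\bar F^2\leq2m$. Let $\mc W=(S\times S)\times_A\m C^2$. The map $H_2(W,\m Z)\to H_2(\mc W,\m Z)$ is surjective.
Indeed, by general position we may delete the fibres over a discrete subset of $\m C^2$. The base is then $2$-connected,
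and the fibres have isolated hypersurface singularities. So $R^0$ and $R^1$ of the constant sheaf $\m Q/\m Z$ are constant,
and the stalks of $R^2$ inject into the nearby stalks. By the Leray spectral sequence, $H^2(\,\cdot\,,\m Q/\m Z)$ restricts
injectively to $W$.

Elements of $H_1(E,\m Z)$ are represented by loops in $S$ which are trivial in $A$, and a product of two such loops lifts
to $\mc W$. So for every $z\in\m Z[\zeta]$ there is $u\in H^2(W,\m Z)$, orthogonal to $T$, with $u\cdot\Omega=z$.
Its projection to $\Pi$ is $u_\Pi=(\bar z\Omega+z\bar\Omega)/V$.

Let $g$ be a monodromy operator which multiplies these periods by $\zeta$. Let $Q$ be the quotient of the weight lattice of
$\Delta$ by its root lattice, and let $p\in\m Z[x]$ satisfy $p(g)Q=0$. The class $u-\tau u$ is the sum of $2u_\Pi$ and a weight,
so $2p(g)u_\Pi$ is integral. Pairing it with a second class $u'$ gives ${\rm Tr}(2p(\zeta)z\bar z')/V\in\m Z$ for all
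$z,z'\in\m Z[\zeta]$. This means that
$$\frac{2m}{\bar F^2}\cdot\frac{\nu\,p(\zeta)}{\sqrt{-D}}\in\m Z[\zeta].$$
The system $\Delta$ is irreducible of rank $d+1\geq5$, so $g^2=1$ on $Q$. We choose $p$ as follows.
\begin{itemize}
\item If $\nu=1$, take $p=x^2-1$.
\item If $\nu=2$, the rank is odd, so $g=\pm1$ on $Q$. Take $p=x\mp1$.
\item If $\nu=3$, the rank is $1$ modulo $3$, so $|Q|$ is prime to $3$. A combination $p$ of $|Q|$ and $x^2-1$ has $p(\zeta)=1$.
\end{itemize}
In each case the second factor has norm $\nu$, which is squarefree. So $2m/\bar F^2$ is an integer.

\step{7}
Now equality holds in (\ref{low}), so $\bar F$ is smooth. By (A), a non-reduced curve in $A''$ with square at most $12$ is
twice a principal polarization. This cannot be the class of $\bar F$. Indeed, we would have $m=4$, and the fibre over a fixed
point is invariant under a translation of order $4$. Hence all fibres of $\bar S\to E'$ are reduced, and $\bar S$ is normal.
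By Step 2 it is the canonical model of $S'$. But a divisor with rational double points in an abelian threefold has
$K^2=6\chi$, whereas $K_{S'}^2=7\chi(\mc O_{S'})$. This contradiction shows that $\kappa\geq2$.

\section{The case $\kappa\geq2$}

Let $a,a'$ be independent twisted forms with twists $\eta,\eta'$. Put $c=\eta+\eta'$ and
$\mc F=(T_0A\otimes\mc O)\oplus\eta\oplus\eta'$. The four forms $\omega_1,\omega_2,a,a'$ are locally exact on $X$, so they give
a map $\mc F^\vee\to\Omega^1_X$. The sheaf $\Omega^1_X$ is torsion free, has projective dimension at most $1$, and has Chern
numbers $7$ and $5$. By Porteous' formula, if three forms generate it off a finite set, their degeneracy scheme has length $2$.

\begin{lemma}\label{imm}
There is an exact sequence $0\to N^\vee\to\mc F^\vee\to\Omega^1_X\to0$, where $N$ is a vector bundle with $\det N=K+c$ and $c_2(N)=2$.
\end{lemma}
\begin{proof}
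Let $\Omega'\subset\Omega^1_S$ be the reflexive hull of the image of $\mc F^\vee$, and $\mc Q^\vee$ the kernel.
Let $R'=R-D$ be the divisor of $\rho$ in $\det\Omega'$. It is nef and nonzero. As in Lemma \ref{zeros}, a general $\omega$
has at least two moving zeros as a section of $\Omega'$, so $c_2(\Omega')\geq2$.

On an \'etale cover which trivializes $\mc F$, the tangent planes form a family of lines in $\m P^3$, not contained in a plane.
The moving zeros persist when we perturb $\omega$, so a general plane contains one of the lines. Thus the family has dimension
$2$ and covers $\m P^3$. So a general constant vector field is tangent at some point outside any given curve. Hence
$$1\leq c_2(\mc Q)\leq R'^2-c_2(\Omega').$$
Suppose that $KD>0$. Since $3\leq R'^2=7-KD-R'D$, fact (C) leaves two cases.

If $KD=2$, $D^2=0$ and $R'^2=3$, then $D$ contains a smooth curve $G$ of genus $2$ with $G^2=0$. There are at least four moving
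zeros, so there are no $(-2)$-curves and $D=G$. The line bundle $\Omega^1_S/\Omega'$ on $G$ is a quotient of $\Omega^1_S|_G$, so it
has degree $e\geq0$. Then $c_2(\Omega')=5-KG+e\geq3$, a contradiction.

If $KD=1$ and $D^2=-1$, then $D$ is contracted. Since $d\alpha$ vanishes on no curve, the four forms restrict to zero on each
component of $D$. As $p_a(D)=1$, it contains a minimally elliptic cycle $Y$ with $KY=1$. This is the fundamental cycle of its
support, and $h^0(\mc O_Y(-Y))=1$ \cite{La}. Near $Y$, the forms are differentials of functions vanishing on $Y$. After a linear
change, three of these functions vanish on $2Y$. So the component with $KG=1$ appears twice in $D$, a contradiction.

Thus $\mc F^\vee\to\Omega^1_X$ is surjective off a finite set. Suppose that it is not surjective at a singular point $x$.
On the cover, of degree $n$, three general forms degenerate on a scheme of length $2n$. At each point over $x$, its ideal has two
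generators or lies in $\mathfrak m^2$, so it has colength at least $2$. This leaves no room for the points of tangency found above.

So the kernel $N^\vee$ is locally free, and $2-c_2(N)$ is the length of the cokernel. Pull $N$ back to $S$. It is trivial on the
$(-2)$-curves, and generically generated by $\mc F$ along all other curves. Therefore
\begin{equation}\label{quot}
\text{a nonzero torsion free quotient of $N$ has $c_1$ nef and $Kc_1>0$.}
\end{equation}
Indeed, $Kc_1=0$ would give a constant linear relation among the forms. If $c_2(N)\leq1$, Bogomolov's theorem gives
$K\sim C+C'$ with $0<KC'<KC$ and $CC'\leq1$, contradicting (C).
\end{proof}

\begin{lemma}
We have $h^0(\Omega^1_S\otimes\eta)=1$ for all $\eta\in Z$.
\end{lemma}
\begin{proof}
Otherwise $U\otimes H^0(\Omega^1_S\otimes\eta)\to H^0(K+\eta)$ has a kernel. By (\ref{wedge}), this gives an injective linear map
$\omega\mapsto a_\omega$ with $\omega'\wedge a_\omega=\omega\wedge a_{\omega'}$. For a general basis $\omega,\omega'$, the forms
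$\omega,\omega',a_\omega$ degenerate on a scheme of length $2$, by Lemma \ref{imm}. On the smooth locus of $X$, this scheme contains
the zero scheme of $\omega$. It also contains each singular point. For otherwise the three wedge products would minimally generate the
Jacobian ideal there, while $\omega\wedge a_{\omega'}$ would lie in the ideal of the other two. By Lemma \ref{zeros}, the length exceeds $2$.
\end{proof}

\begin{lemma}\label{fib}
There is no fibration $f:S\to\m P^1$ with a fibre $mG$, where $G$ is smooth of genus $2$, $m\leq12$ and $m\neq11$,
such that $(\alpha,f)$ contracts only $(-2)$-curves.
\end{lemma}
\begin{proof}
A general fibre $F$ is homotopic to an \'etale cyclic cover $\widetilde G\to G$ of degree $m$. Let $A_1\to A$ be the cover given by the
image of $H_1(F)$, with group $\mc G$. Let $S_1=S\times_AA_1\to Y$ be the induced fibration, and $b=g(Y)$.
Then $Y\to\m P^1$ is a $\mc G$-cover with ramification index $m$ at $f(G)$. The curve $\widetilde G$ is a fibre of $S_1\to Y$.
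It is embedded in $A_1$ as the pullback of $G\subset J(G)$, so its class $h$ is primitive with $h^2=2m$.

A multiple of the map $Y\to{\rm Pic}(A_1)$ given by the fibres factors through $\m P^1$, so this map is constant.
Hence $\mc G$ preserves a line bundle of class $h$, and $|\mc G|\leq m^2$.

All curves of class $h$ are reduced. Indeed, if $h\sim2G_1+G_2$, then primitivity, (A) and $h^2\leq24$ give $G_1^2=2$, $G_1G_2=3$
and $G_2^2\in\{2,4\}$. So $m=11$ or $(G_1-G_2)^2=0$, and both are excluded. Thus the image of $S_1$ in $A_1\times Y$ is normal, and is
the canonical model of $S_1$. By adjunction,
$$|\mc G|=\chi(\mc O_{S_1})=m(d+b-1),\qquad 7|\mc G|=K_{S_1}^2=2m(3d+4b-4).$$
So $b-1=d$ and $|\mc G|=2md$, whence $m\geq2d\geq6$. By Hurwitz, the other branch indices of $Y\to\m P^1$ satisfy $\sum(1-1/m_i)=1+2/m$.
There are exactly two of them, with product at most $12$. Their inertia groups generate $\mc G$, contradicting $|\mc G|\geq36$.
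\end{proof}

\begin{lemma}\label{k2}
We have $a\wedge a'\neq0$ and $\kappa=2$.
\end{lemma}
\begin{proof}
If $a\wedge a'=0$, then on an abelian cover both forms come from a curve $Y$ of genus at least $2$. This gives a fibration
$f:S\to\m P^1$, and $K_Y$ descends to a nef line bundle $\mc K\subset\Omega^1_X$. The map $\mc O^2\oplus\mc K\to\Omega^1_X$ degenerates on
a finite scheme, of length $2-K\mc K$. By (B), $K\mc K=2$ and the map is surjective. So $(\alpha,f)$ is finite on $X$.
The divisors of $a,a'$, as twisted sections of $\mc K$, are distinct smooth curves of genus $2$. They support fibres of some
multiplicity $m$, and $Y\to\m P^1$ has ramification index $m$ at both. Since $m\mc K$ is numerically a fibre, the other branch indices
satisfy $\sum(1-1/m_i)=3/m$. So $m\leq6$, contradicting Lemma \ref{fib}.

If $\kappa\geq3$, five forms define a bundle of rank $3$ with $c_1\sim K$ and $c_2=2$, which satisfies (\ref{quot}). By Bogomolov's
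inequality it is unstable with respect to $K$. All factors of its Harder--Narasimhan filtration have positive degree. Three factors would
give $c_2\geq3$ by (C). So there are two factors, with determinants $C$ and $C'$, where $C'$ belongs to the quotient.

If the quotient has rank $1$, then $KC'=2$, $C'^2=0$ and $c_2\geq CC'+C^2/4>2$. So it has rank $2$, and $2\geq CC'+C'^2/4$ gives $C'^2=0$
and $KC'=2$. On an abelian cover, its dual is a varying plane of $1$-forms vanishing at the point. The moving part of the Pl\"ucker system
has square $0$, so the plane is constant along the fibres of a fibration. Its forms therefore come from the base. This gives two
independent eigenforms with zero wedge product, which we have excluded.
\end{proof}

So $Z=\{\eta,\eta'\}$ and $\delta=d+1$. By Galois invariance, the group generated by $Z$ has exponent $5$, $8$, $10$ or a divisor of $12$.

\section{The Albanese map contracts a curve}\label{nonfin}

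Assume that $X\to A$ is finite. We derive a contradiction. In this section \emph{curve} means irreducible curve on $X$, and
\emph{degree} means intersection number with $K$. Every curve has degree at least $2$.

The summands of $\mc F$ give sections $\partial_z\in H^0(N)$ for $z\in T_0A$, $\partial\in H^0(N(-\eta))$ and $\partial'\in H^0(N(-\eta'))$.
If $y,z$ is a basis and $\omega(z)=0$, then up to nonzero constants
$$\partial\wedge\partial'=\rho,\quad \partial_y\wedge\partial_z=a\wedge a',\quad
\partial\wedge\partial_z=\omega\wedge a',\quad \partial'\wedge\partial_z=\omega\wedge a .$$
We have $\chi(N)=0$ and $h^2(N(\xi))=h^0(N(-c-\xi))$. We also use the following remark.
\begin{itemize}
\item[(D)] If a bundle $\mc V$ has $\chi=0$, $h^0>0$ and $h^2=0$, then $h^0(\mc V(\xi))>0$ for $\xi$ in a curve of $\widehat A$.
Indeed, near $\xi=0$ its cohomology is computed by a square matrix.
\end{itemize}

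A class in the kernel of $H^1(\mc F(\xi))\to H^1(N(\xi))$ comes from some $v\in{\rm Ext}^1(\Omega^1_X,\xi)$. Its components are the classes
$v(e)$, for $e=\omega_1,\omega_2,a,a'$. They satisfy
\begin{align}
e_1\wedge e_2\wedge v(e_3)+e_2\wedge e_3\wedge v(e_1)+e_3\wedge e_1\wedge v(e_2)&=0,\label{I}\\
K\cdot\big(e_1\wedge v(e_2)-e_2\wedge v(e_1)\big)&=0,\label{II}
\end{align}
the second when the twists of $e_1,e_2$ add up to $-\xi$. For (\ref{I}), apply $v$ to the identity
$\sum_{\rm cyc}(e_1\wedge e_2)\otimes e_3=0$. For (\ref{II}), replace $e_3$ in this identity by the cocycle $d\log g_{ij}$ of $K$.
The term $(e_1\wedge e_2)\,d\log g_{ij}$ is then a coboundary.

\step{1}
For $z\neq0$, let $C$ be the zero divisor of $\partial_z$ on $S$, and $C'=K+c-C$. If $C\neq0$, then $c_2(N)=2$ and (C) give $CC'=2$, so
$\chi(C)=\chi(C')=0$. A section of $N(\xi)$ with zero product with $\partial_z$ is a section of $C+\xi$. Write
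$${\rm div}(a\wedge a')=C+C'_0,\quad {\rm div}(\omega\wedge a')=C+C'_{-\eta},\quad {\rm div}(\omega\wedge a)=C+C'_{-\eta'},$$
where the subscript $\xi$ indicates a member of $|C'+\xi|$.

Call $C$ \emph{mobile} if $|C|$ or $|C-\eta|$ contains a divisor other than $C$. We claim that in this case $\{KC,KC'\}=\{3,4\}$, and
\emph{no two distinct members of the systems $|C+\xi|$, $|C'+\xi|$, with $\xi\in\langle\eta,\eta'\rangle$, share a curve}.

Remove the common part of two numerically equivalent members. The remaining divisors are nef. If they had degree $2$, they would be disjoint
curves of genus $2$ differing by a torsion class, contradicting Lemma \ref{fib}. So they have degree at least $3$. The claim follows,
since $KC+KC'=7$ and no curve has degree $1$.

\step{2}
We show that $Z\neq-Z$. By Proposition \ref{symm}, it suffices to exclude the case where $c=0$ and $\int a\wedge a'\wedge\bar\rho\neq0$.

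If $h^0(N)\geq3$, take a $3$-dimensional space of sections containing $T_0A$. Its exterior square maps to $H^0(K)$ with a kernel, so
$h^0(C)\geq2$ for some $z$. Then $|K|=|C|+C'_0$ and $|K+\eta'|=|C|+C'_{-\eta}$. A curve of $C'_{-\eta}$ is fixed in the pencil $U\wedge a'$,
so $\rho$ or $a'$ vanishes on it. In either case it lies in a member of $|K|$, contradicting Step 1.

So $h^0(N)=h^2(N)=2$ and $h^1(N)=4$. As the integral is nonzero, the wedge pairing is nondegenerate on $T_0A\otimes H^1(\mc O)$, which
therefore maps onto $H^1(N)$. Hence there is $v$ with $v(a)=\bar a'$ and $v(a')=0$. This contradicts (\ref{II}).

\step{3}
We show that $h^0(N(-\eta))=1$, and by symmetry $h^0(N(-\eta'))=1$.
Each section of $N(-\eta)$ gives a map $T_0A\to H^0(K+\eta')$ between planes. If there are two independent sections, some combination gives
a singular map. So for some $z$ there is a divisor $C_{-\eta}\in|C-\eta|$, and $C$ is mobile.

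The pencil $|K+\eta'|$ contains $C+C'_{-\eta}$ and $C_{-\eta}+C'_0$. So it has no fixed curve, and $a'$ vanishes on no curve.
Write $C_{-\eta}+C'_0={\rm div}(\omega'\wedge a')$. Both $a\wedge a'$ and $\omega'\wedge a'$ vanish on $C'_0$, hence on $X$ so does $\omega'\wedge a$.
Therefore $\frac{\omega'\wedge a}{a\wedge a'}\,\partial_z$ is regular, and gives a divisor $C_{-\eta'}\in|C-\eta'|$.

Suppose that $C'+\xi$ is effective for $\xi$ in an irreducible curve $\Xi\subset\widehat A$. Then three translates of $\Xi$ parametrize
paracanonical curves containing $C$, $C_{-\eta}$ and $C_{-\eta'}$, respectively. A paracanonical curve cannot contain two of these divisors,
since the residual degree would be $\pm1$. So the three strict transforms in the blow-up at $Z$ are disjoint.
Containing a divisor is a linear condition on a pencil. Hence, if one translate is singular at a point of $Z$, the other two miss that point.
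It follows that $\Xi^2=2$ and that all three translates contain $Z$. But at most two translates of a theta divisor pass through two given points.

So only finitely many twists of $C'$ are effective, and the same argument applies to $C$. By (D), $h^2(C)$ and $h^2(C')$ are nonzero, which gives
divisors $C'_{-c}$ and $C_{-c}$. Then $C_{-\eta}+C'_{-c}$ and $C_{-c}+C'_{-\eta}$ are distinct members of $|K-\eta|$.
So $-\eta\in Z$, and likewise $-\eta'\in Z$. This contradicts Step 2.

\step{4}
We show that $d=3$. Normalize the forms for the hermitian product $K\cdot(i\,e\wedge\bar e')$, so that $\omega_1,\omega_2$ are orthonormal and
$a,a'$ have norm $1$. Let $x_1,\ldots,x_4$ be the classes $i\,e\wedge\bar e$ for $e=\omega_1,\omega_2,a,a'$.

By Step 3, $h^1(N(-\eta))=2$. Taking the product with $\partial'$ shows that $\partial\otimes H^1(\mc O)$ injects into this space.
So there is $v$ with $v(\omega_1)=\bar a$ and $v(\omega_2)=v(a')=0$. By (\ref{II}), $v(a)=\bar\omega_1$. Then (\ref{I}) gives
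$(x_1-x_3)x_2=(x_1-x_3)x_4=0$. We may exchange $\omega_1$ with $\omega_2$, and $a$ with $a'$. So the six products $x_ix_j$, $i<j$, are all equal to
$$x_1x_2=\frac{2d}{B^2}=\frac{d}{4\delta}.$$
The class $\theta=\sum x_i$ has $K\theta=4$ and $\theta^2=3d/\delta$. The index theorem gives $21d\leq16\delta=16(d+1)$. Hence $d=3$ and $L^2=8$.

\step{5}
We show that no $\partial_z$ vanishes on a curve. Suppose that $C$ contains a curve $G$. We have $h^0(C'-\eta)>0$, and
$h^2(C'-\eta)=h^0(C-\eta')=0$ by Step 3. By (D), $\sigma_\xi$ vanishes on $G$ for $\xi$ in a curve $\Xi$.
For general $x\in G$, the map $\xi\mapsto\sigma_\xi(x)$ is a section of the twist of $L$ by the line bundle corresponding to $\alpha(x)$.
It is nonzero, because $M$ generates $\omega_S$ where $\alpha$ is finite \cite{CE}. Its divisor contains $\Xi$, and its linear class varies with $x$.
So $L$ is a sum of two nonzero effective classes. By (A), $L\sim2\Theta$ with $\Theta$ principal. Then some translate of $L$ does not separate
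$\eta$ and $\eta'$. This contradicts the local freeness of $M$.

\step{6}
By Step 5, the only twisted sections of $N$ with zero product with $\partial_z$ are its multiples. Since $c\notin Z\cup\{0\}$, we have $h^0(K+c)=1$,
and so $h^0(N)=2$. If $\xi\ne0$, a nonzero section of $N(\xi)$ embeds $T_0A$ in $H^0(K+c+\xi)$. Hence $h^0(N(\xi))\leq1$, with equality for only
finitely many $\xi$. By (D), $h^2(N)=h^0(N(-c))=1$. Thus $h^1(N)=3$.

A nonzero $w\in H^0(N(-c))$ maps $T_0A$ isomorphically onto $H^0(K)$. Choose $y,z$ such that $w\wedge\partial_y=\rho$ and $w\wedge\partial_z$ is
nonzero and orthogonal to $\rho$. Then $w\wedge:H^1(N)\to H^1(K)$ has rank $2$ and kills $\partial_z\otimes H^1(\mc O)$.
On $X$, the cokernel of $\partial_z:\mc O\to N$ is a subsheaf of $K+c$, so all its sections lift to $N$. Hence $\partial_z\otimes H^1(\mc O)$ injects
into $H^1(N)$. This gives $h^1(N)\geq4$, the desired contradiction.

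\section{Proof of Theorem \ref{main}}

We have shown that $\kappa=2$ and that $X\to A$ contracts a curve. By Lemma \ref{imm}, $X$ contains no rational curve. So $R^1\alpha_*\mc O_S\neq0$
and $L$ is not very ample. On a simple abelian surface this forces $L^2\leq8$ \cite[\S10.4]{BL}. Hence $d=3$ and $\delta=4$.

Put $M'=M^{\vee\vee}$. The length of $R^1\alpha_*\mc O_S$ is $\chi(M')-1=3-c_2(M')$. If $c_2(M')\leq1$, Bogomolov's theorem gives
$$0\to L_1\to M'\to L_2\otimes\mc I\to0$$
with $L_1-L_2$ ample and $L_1L_2\leq1$. But $L_2$ is ample, as it receives a nonzero map from $\mc E$. This contradicts (A). So the length is $1$.
Thus exactly one contracted curve $\Gamma\subset S$ is not a $(-2)$-curve. It is smooth and elliptic, and meets each $(-2)$-curve at most once.

We have $\alpha_*\mc O(K+\Gamma)=\mc O\oplus M'$, so $\alpha_*\mc O(2K+2\Gamma)={\rm Sym}^2M'$. As $K+\Gamma$ is nef,
$R^1\alpha_*\mc O(2K+2\Gamma)=H^1(\mc O_\Gamma)$. By (\ref{sym}),
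$$8-\Gamma^2=\chi(2K+2\Gamma)=12-1 ,$$
so $\Gamma^2=-3$. By Lemma \ref{zeros} there are no $(-2)$-curves.

Take $\alpha(\Gamma)=0$. The local degree of $\alpha$ along $\Gamma$ is at least $-\Gamma^2=d$, so $\mathfrak m_0\mc O_S=\mc O_S(-\Gamma)$.
Hence $S$ is a finite triple cover of the blow-up $\widetilde A$ of $A$ at $0$. Its ramification divisor $C=R-\Gamma$ has $KC=4$ and $C^2=-2$.
By (B), $C$ is a smooth irreducible curve of genus $2$.

The branch curve $B$ has $B^2=32$ and multiplicity $C\Gamma=6$ at $0$. Since $32<36$, we get $B=-B$. Its strict transform has arithmetic genus
$17-15=2$, so it is isomorphic to $C$. The involution $-1$ fixes the exceptional curve pointwise. So the strict transform meets this curve transversally
at six fixed points, which are the Weierstrass points of $C$. The isogeny $J(C)\to A$ has degree $B^2/2=16$ and kills the differences of these points.
It is therefore multiplication by $2$. This identifies $\widetilde A$ with ${\rm Sym}^2(C)$, and the branch curve with the diagonal.

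The cover $S\to{\rm Sym}^2(C)$ is simply branched along the diagonal. So it is given by a surjection
$(\pi_1(C)\times\pi_1(C))\rtimes\m Z_2\to\mathfrak S_3$ which sends the involution to a transposition $t$.
The image of the first factor commutes with its conjugate by $t$, and generates $\mathfrak S_3$ together with $t$. Hence this image is $\m Z_3$.
If $C'\to C$ is the corresponding cover, then $S={\rm Sym}^2(C')/\m Z_3$, and $J(C)\cong A$ is simple.

The converse follows from \cite{PiPo}, as recalled in the Introduction.\qed

\end{document}
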